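\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=*,itemsep=4pt}
\usepackage[a4paper,left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\Leb}{\mathcal{L}^2}
\newcommand{\de}{\partial}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weakstarto}{\stackrel{*}{\rightharpoonup}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
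\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\subjclass[2020]{49Q05, 49Q20, 53A10, 58E20}
\keywords{Minimal surfaces, min-max, viscosity method, multiplicity one, Lipschitz truncation}

\begin{document}

\title[A short proof of multiplicity one in arbitrary codimension]{A short proof of the multiplicity one theorem for min-max minimal surfaces in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pigati and Rivi\`ere that the minimal surfaces produced by the viscosity method have multiplicity one. A Lipschitz truncation shows directly that critical points of the penalized area converge strongly in conformal charts, away from finitely many points. The regularity theory of parametrized stationary varifolds is not used, and the smoothness of the limit is recovered along the way.
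\end{abstract}

\maketitle

\section{Introduction}

The viscosity method of Rivi\`ere \cite{rivminmax} constructs minimal surfaces in a closed Riemannian manifold $\M$, of any dimension, by min-max over immersions $\Phi:\Sigma\to\M$ of a closed oriented surface. In the spirit of Sacks--Uhlenbeck \cite{sacks}, the area is replaced by a more coercive functional, namely
\begin{equation}\label{functional}
A^\sigma(\Phi):=\int_\Sigma d\vol_{g_\Phi}+\sigma^2\int_\Sigma(1+|A|^2)^2\,d\vol_{g_\Phi},
\end{equation}
where $g_\Phi$ is the induced metric and $A$ is the second fundamental form of $\Phi$ in $\M$. The min-max procedure supplies positive numbers $\sigma_k\to0$ and smooth immersions $\Phi_k$, critical for $A^{\sigma_k}$, which satisfy an area bound and the \emph{entropy condition}:
\begin{equation}\label{entropy}
\int_\Sigma d\vol_{g_{\Phi_k}}\le\Lambda,\qquad
\sigma_k^2\log(\sigma_k^{-1})\int_\Sigma(1+|A|^2)^2\,d\vol_{g_{\Phi_k}}\to0.
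\end{equation}
Throughout the paper, $(\Phi_k)$ is any sequence with these properties.

It is shown in \cite{rivminmax} that a subsequence converges to a \emph{parametrized stationary varifold} $(\Sigma_\infty,\Theta_\infty,N_\infty)$. This consists of a closed Riemann surface, a weakly conformal map $\Theta_\infty:\Sigma_\infty\to\M$ and a positive integer multiplicity $N_\infty$ defined on $\Sigma_\infty$. The multiplicity, whose definition we recall in Section \ref{backsec}, accounts for the area that may be lost under weak convergence. Pigati and Rivi\`ere proved in \cite{pigriv} that $\Theta_\infty$ is a branched minimal immersion and that $N_\infty$ is locally constant. In \cite{multone} they went on to prove the following.

\begin{thm}[Pigati--Rivi\`ere]\label{main}
The multiplicity $N_\infty$ equals $1$ almost everywhere.
\end{thm}

There is no restriction on the codimension or on the metric, and both bubbling and degeneration of the conformal structure are allowed. Theorem \ref{main} is the parametric counterpart of the multiplicity one conjecture of Marques and Neves \cite{marnev} for hypersurfaces, on which see the work of Chodosh--Mantoulidis \cite{chma} and Zhou \cite{zhou}. In \cite{multone} it is combined with \cite{miche,rivlower} to bound the Morse index of the limit by the number of min-max parameters.

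As far as we know, the proof in \cite{multone} has remained the only one, although Pigati \cite{pigati} has since simplified much of \cite{rivminmax}. That proof attaches to $\Phi_k$ an averaged multiplicity at each scale, and follows it by induction down to the scale $\sqrt{\sigma_k}$, where moving frames and Wente's inequality show that it is $1$. The inductive step rests on several blow-up arguments. These use the convergence theory of \cite{rivminmax}, the regularity theorem of \cite{pigriv} (which in turn relies on \cite{rivtarget}) and the compactness of quasiconformal maps.

We use none of these tools. We prove the next statement from scratch, and Theorem \ref{main} is then a matter of reading the definition of $N_\infty$.

\begin{thm}[strong convergence in conformal charts]\label{strong}
Let $\psi_k:B_1^2\to(\Sigma,g_{\Phi_k})$ be arbitrary conformal embeddings of the unit disk. There exist a finite set $S\subset B_1^2$ and a smooth, weakly conformal harmonic map $\Phi_\infty:B_1^2\to\M$ such that, along a subsequence,
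\[
\Phi_k\circ\psi_k\to\Phi_\infty\quad\text{strongly in }W^{1,2}_{loc}(B_1^2\setminus S).
\]
\end{thm}

The main idea is to enlarge the class of variations for which the penalization is negligible. The asymptotic analysis in \cite{rivminmax,pigati} is based on variations $X(\Phi_k)$ coming from ambient vector fields. We show that one may also use $\eta X(\Phi_k)$, with $\eta$ a fixed cut-off function \emph{in the conformal chart}. This says that $\Phi_k$ solves the harmonic map equation up to a vanishing error. Such variations become available because $\eta$ agrees, outside a set of small area, with a function which is Lipschitz for a distance induced by $\Phi_k$.

Several ingredients are borrowed. The bound on the first variation of the penalization is as in \cite{pigati}. The use of the entropy condition in a monotonicity formula, centered at points chosen by a covering argument, comes from \cite{rivminmax,pigati}, and Section \ref{areasec} is a variant of their arguments. Lipschitz truncation is a classical device: see Acerbi--Fusco \cite{acfu} and, for metric spaces, Haj\l asz \cite{haj}. Our distance is the pullback metric studied by Guo--Williams \cite{guo}. Turning a quadratic area bound into a capacity estimate is standard in quasiconformal analysis; see Heinonen--Koskela \cite{heko} and Rajala \cite{rajala}. The last step is a concentration-compactness argument in the manner of Lions \cite{lions}. What we believe to be new is the truncation of functions of the conformal coordinate with respect to the pullback metric, and its use to produce variations.

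Section \ref{areasec} derives two consequences of the monotonicity formula, Section \ref{coresec} carries out the truncation, and Section \ref{multonesec} proves the two theorems. Beyond basic Sobolev theory, strong convergence needs only the Besicovitch and $5r$ covering lemmas and McShane's extension theorem. Classical facts on harmonic maps enter afterwards, to describe the limit.

\section{Notation}\label{notsec}

\begin{itemize}
\item We embed $\M$ isometrically in $\R^q$, with second fundamental form $\II$. We take $\Sigma$ connected, since the hypotheses pass to components. Open balls in $\R^2$ and $\R^q$ are written $B_r^2(z)$ and $B_t^q(p)$.

\item The index $k$ is often omitted. We set
\[
\rho:=\sqrt\sigma,\qquad a:=(1+|A|^2)^{1/2},\qquad \nu:=\vol_{g_\Phi},\qquad\mu:=(\rho a)^4\,\nu.
\]
Thus \eqref{entropy} reads $\nu(\Sigma)\le\Lambda$ and $\mu(\Sigma)\log(\rho^{-1})\to0$. We always take $k$ large, so that in particular $\rho<1$ and $\mu(\Sigma)\le1$.

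\item The letter $C$ denotes constants depending only on $\M$ and $\Lambda$. Further dependence is shown by a subscript, as in $C_\eta$.

\item The differential $dw$ and the Hessian $\Hess w$ of a map on $\Sigma$ are measured with $g_\Phi$. Since $\Hess\Phi=A+\II(d\Phi,d\Phi)$, a smooth map $X$ on $\R^q$ satisfies
\begin{equation}\label{chain}
|d(X\circ\Phi)|\le C|DX|(\Phi),\qquad|\Hess(X\circ\Phi)|\le C|D^2X|(\Phi)+Ca|DX|(\Phi).
\end{equation}

\item Given conformal embeddings $\psi_k$ as in Theorem \ref{strong}, we identify $B_1^2$ with $\psi_k(B_1^2)\subset\Sigma$, and we extend compactly supported functions on $B_1^2$ by zero. The symbols $\nabla$ and $\Leb$ refer to the \emph{flat} metric of $B_1^2$. By conformality, on this disk
\begin{equation}\label{conformal}
\nu=\tfrac12|\nabla\Phi|^2\,\Leb,\qquad\langle dv,dw\rangle\,\nu=\nabla v\cdot\nabla w\,\Leb.
\end{equation}
\end{itemize}

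\section{Background on the viscosity method}\label{backsec}

Write $\Delta_{g_\Phi}\Phi=H+h$, where $H$ is the trace of $A$ and $h$ is the trace of $\II(d\Phi,d\Phi)$. Then $|H|\le Ca$ and $|h|\le C$. For a Lipschitz map $w:\Sigma\to\R^q$ we define
\begin{equation}\label{defT}
T(w):=\int_\Sigma\big(\langle d\Phi,dw\rangle+h\cdot w\big)\,d\nu=-\int_\Sigma H\cdot w\,d\nu.
\end{equation}
This is the first variation of the area along the component of $w$ tangent to $\M$. We will use two bounds for it. The first one is evident:
\begin{equation}\label{small}
|T(w)|\le C\int_\Sigma a|w|\,d\nu.
\end{equation}
The second one holds for smooth $w$ and is our only use of criticality:
\begin{equation}\label{large}
|T(w)|\le C\rho^4\int_\Sigma\big(a^3|\Hess w|+a^4|dw|+a^4|w|\big)\,d\nu.
\end{equation}
It is checked in Lemma \ref{firstvar}. We apply \eqref{small} at scales below $\rho$ and \eqref{large} at scales above $\rho$.

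We now recall what $N_\infty$ is; see \cite[Section~III]{rivminmax} and the summary in \cite[Section~6]{multone}. This description serves only to give a meaning to Theorem \ref{main} and plays no role in the proof of Theorem \ref{strong}.

Each component of $\Sigma_\infty$ is either a piece of the limit of the conformal structures or a bubble. Components on which $\Theta_\infty$ is constant carry no area and are discarded. Apart from finitely many points, $\Sigma_\infty$ is covered by open sets $\varphi(B_1^2)$, where $\varphi$ is a quasiconformal homeomorphism onto its image, for which there are conformal embeddings $\psi_k:B_1^2\to(\Sigma,g_{\Phi_k})$ with\footnote{On the pieces of $\Sigma$ that survive in the limit, rescaled in the case of a bubble, $\Phi_k$ is conformal for metrics $g_k$ converging smoothly on compact sets. One takes for $\psi_k$ isothermal charts of $g_k$ which converge to an isothermal chart of the limit metric, away from the concentration points.}
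\begin{equation}\label{defN}
\begin{gathered}
\Phi_k\circ\psi_k\weakto\Phi_\infty:=\Theta_\infty\circ\varphi\quad\text{in }W^{1,2}(B_1^2),\\
\tfrac12|\nabla(\Phi_k\circ\psi_k)|^2\,\Leb\weakstarto(N_\infty\circ\varphi)\,|\de_1\Phi_\infty\wedge\de_2\Phi_\infty|\,\Leb\quad\text{as Radon measures}.
\end{gathered}
\end{equation}

\section{Two lemmas on the area measure}\label{areasec}

\begin{lemma}[area bounds around most points]\label{density}
There exist $V=V(\M,\Lambda)$ and Borel sets $\good=\good_k\subseteq\Sigma$, with $\nu_k(\Sigma\setminus\good_k)\to0$, such that for $k$ large every $x\in\good$ satisfies
\begin{equation}\label{upper}
\nu\big(\Phi^{-1}(B_t^q(\Phi(x)))\big)\le Vt^2\quad\text{for all }t>0
\end{equation}
and, for every open set $\Omega\subsetneq\Sigma$ containing $x$,
\begin{equation}\label{lower}
\dist(\Phi(x),\Phi(\de\Omega))^2\le C\nu(\Omega).
\end{equation}
\end{lemma}

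\begin{proof}[Proof of Lemma \ref{density}]
Define $\delta>0$ by $\delta^8:=\mu(\Sigma)/\log(\rho^{-1})$. The entropy condition gives
\[
\delta^{-4}\mu(\Sigma)=\delta^4\log(\rho^{-1})=\big(\mu(\Sigma)\log(\rho^{-1})\big)^{1/2}\to0.
\]
In particular, $\epsilon:=\delta+\delta^3+\delta^4\log(\rho^{-1})\to0$. For $x\in\Sigma$ write $p:=\Phi(x)$ and $E_t:=\Phi^{-1}(B_t^q(p))$. Let $\good$ be the set of points $x$ such that $\mu(E_t)\le\delta^4\nu(E_t)$ for all $t>0$. By Besicovitch's lemma, $\Phi(\Sigma\setminus\good)$ is covered with bounded overlap by balls $B$ with $\Phi_*\nu(B)<\delta^{-4}\Phi_*\mu(B)$. Hence $\nu(\Sigma\setminus\good)\le C\delta^{-4}\mu(\Sigma)\to0$.

Fix $x\in\good$. The number $m:=\sup_{t>0}t^{-2}\nu(E_t)$ is finite, as $\Phi$ is a smooth immersion of a compact surface. By H\"older's inequality,
\begin{equation}\label{holder}
\int_{E_t}(\rho a)^j\,d\nu\le\delta^jmt^2\qquad(0\le j\le4).
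\end{equation}
Choose a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. Let $\Omega\ni x$ be open, possibly equal to $\Sigma$, and let $u:=|\Phi-p|$. Set
\[
\theta(t):=t^{-2}\int_\Omega\chi(u/t)\,d\nu,\qquad w:=\uno_\Omega\,\chi(u/t)\,(\Phi-p).
\]
Suppose that $0<t\le\min\{1,\dist(p,\Phi(\de\Omega))\}$. Then $w$ is smooth and supported in $E_t$, with $|w|\le t$, $|dw|\le C$ and $|\Hess w|\le C(t^{-1}+a)$ by \eqref{chain}. Since $|du|\le1$ and $\chi'\le0$, on $\Omega$ we have
\[
\langle d\Phi,dw\rangle=2\chi(u/t)+\frac ut\chi'(u/t)|du|^2\ge2\chi(u/t)+\frac ut\chi'(u/t).
\]
The integral of the right-hand side over $\Omega$ is $-t^3\theta'(t)$, so $-t^3\theta'(t)\le|T(w)|+Cmt^3$. We estimate $T(w)$ by \eqref{small} if $t\le\rho$ and by \eqref{large} if $t>\rho$. With \eqref{holder}, this gives
\[
-\theta'(t)\le Cm\cdot
\begin{cases}
1+\delta\rho^{-1}&\text{if }t\le\rho,\\
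1+\delta^4t^{-1}+\delta^3\rho t^{-2}&\text{if }t>\rho.
\end{cases}
\]
Integrating, we find a constant $C_0\ge1$ such that
\begin{equation}\label{mono}
\theta(s)\le\theta(t)+C_0m(t+\epsilon)\quad\text{for }0<s\le t\le\min\{1,\dist(p,\Phi(\de\Omega))\}.
\end{equation}

To get \eqref{upper}, take $\Omega:=\Sigma$, $t_0:=(16C_0)^{-1}$ and $k$ so large that $\epsilon\le t_0$. Then $\theta(s)\le\Lambda t_0^{-2}+m/8$ for all $s>0$: this follows from \eqref{mono} if $s\le t_0$ and is trivial otherwise. Since $\nu(E_{s/2})\le s^2\theta(s)$, we obtain $m\le4\Lambda t_0^{-2}+m/2$. Thus $m\le V:=8\Lambda t_0^{-2}$.

To get \eqref{lower}, we may assume $\ell:=\dist(p,\Phi(\de\Omega))>0$. Let $t_1:=\min\{1,(8C_0V)^{-1}\}$ and take $k$ so large that $\epsilon\le t_1$. As $\Phi$ is an immersion at $x\in\Omega$, we have $\liminf_{s\to0}\theta(s)\ge\pi/4$. For $t:=\min\{t_1,\ell\}$, inequality \eqref{mono} then yields
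\[
t^{-2}\nu(\Omega)\ge\theta(t)\ge\frac\pi4-\frac14>\frac12.
\]
Finally $\ell\le Ct$, because $\ell\le\diam\M$.
\end{proof}

From now on we fix conformal embeddings $\psi_k$ and view $B_1^2$ as a subset of $\Sigma$.

\begin{lemma}[oscillation on a disk]\label{osc}
Assume $\overline B{}^2_{2r}(z)\subset B_1^2$. For $k$ large there exist $p_k\in\M$ and $0\le R_k\le C\nu_k(B_{2r}^2(z))^{1/2}$ such that the functions
\[
f_k:=(|\Phi_k-p_k|-R_k)^+
\]
vanish on $\good_k\cap B_r^2(z)$ and tend to $0$ in $L^2(B_r^2(z),\Leb)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{osc}]
By Fubini's theorem and Cauchy--Schwarz, there is a disk $\Omega=B_s^2(z)$, with $s\in(r,2r)$ depending on $k$, such that the curve $\Phi_k|_{\de\Omega}$ has length at most $C\nu_k(B_{2r}^2(z))^{1/2}$. Pick $p_k$ on this curve. By \eqref{lower}, we can choose $R_k$ as in the statement so that $f_k=0$ on $\de\Omega\cup(\good_k\cap\Omega)$. Now $|df_k|\le1$, and $df_k=0$ a.e.\ on $\{f_k=0\}$. Hence Poincar\'e's inequality and \eqref{conformal} give
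\[
\int_\Omega f_k^2\,d\Leb\le C\int_\Omega|df_k|^2\,d\nu_k\le C\nu_k(\Sigma\setminus\good_k)\to0.\qedhere
\]
\end{proof}

\section{Smoothing and truncation lemmas}\label{coresec}

\subsection{Informal outline}

We wish to show that $T(\eta X(\Phi))$ is small for a fixed $\eta\in C_c^\infty(B_1^2)$. We cannot apply \eqref{large} directly: the conformal factor of $\Phi$ may be tiny, so the derivatives of $\eta$ with respect to $g_\Phi$ may be huge. The only evident control is on the Dirichlet energy of $\eta$, which is conformally invariant.

Lemma \ref{smoothing} disposes of second derivatives. A Lipschitz variation is smoothed at scale $\rho$; the smooth part is handled by \eqref{large} and the remainder by \eqref{small}. Lemmas \ref{lengtharea} and \ref{trunc} then show that $\eta$ can be made Lipschitz, with constant $O(L)$, by changing it on a set of area $O(L^{-2})+o(1)$. This change costs only $O(L^{-1})+o(1)$ in $T$, which involves just first derivatives. Lemma \ref{lengtharea} is where we exploit that the chart is a disk: a path leaving a point has to cross all the circles around it.

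\subsection{Statements and proofs}

\begin{definition}
For $x,y\in\Sigma$ let
\[
\dd(x,y):=\inf\{\diam\Phi(\gamma):\gamma\text{ is a path in }\Sigma\text{ from }x\text{ to }y\},
\]
the diameter being taken in $\R^q$. We write $U_t(x):=\{y\in\Sigma:\dd(x,y)<t\}$.
\end{definition}

Since $\Phi$ is locally an embedding, $\dd$ is a distance. It satisfies
\[
|\Phi(x)-\Phi(y)|\le\dd(x,y)\le\dist_{g_\Phi}(x,y).
\]
Therefore the balls $U_t(x)$ are open, a function which is $L$-Lipschitz for $\dd$ is also $L$-Lipschitz for $g_\Phi$, and \eqref{upper} implies
\begin{equation}\label{upperU}
\nu(U_t(x))\le Vt^2\quad\text{for all }x\in\good,\ t>0.
\end{equation}

\begin{lemma}[Lipschitz variations are negligible]\label{smoothing}
If $w:\Sigma\to\R^q$ is $L$-Lipschitz for $\dd$ and $|w|\le L$, then $|T(w)|\le CL\mu(\Sigma)^{1/4}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{smoothing}]
We can assume $L=1$. Take a locally finite cover of $\R^q$ by open balls $O_j$ of diameter $\rho$, with overlap at most $C$, and a partition of unity $\zeta_j\in C_c^\infty(O_j)$ with $|D\zeta_j|\le C\rho^{-1}$ and $|D^2\zeta_j|\le C\rho^{-2}$.

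For each $j$ and each \emph{connected component} $W$ of $\Phi^{-1}(O_j)$, the function $\uno_W\,\zeta_j\circ\Phi$ is smooth and compactly supported in $W$. By compactness, only finitely many of these functions are nonzero. Call them $\xi_\alpha$, and call $W_\alpha$ the corresponding components. They form a partition of unity on $\Sigma$ with overlap at most $C$, and by \eqref{chain}
\[
|d\xi_\alpha|\le C\rho^{-1},\qquad|\Hess\xi_\alpha|\le C\rho^{-1}(\rho^{-1}+a).
\]
Pick $x_\alpha\in W_\alpha$ and set $\widehat w:=\sum_\alpha w(x_\alpha)\xi_\alpha$. As $W_\alpha$ is path connected and $\diam\Phi(W_\alpha)\le\rho$, we have $|w(x_\alpha)-w(x)|\le\rho$ whenever $x\in W_\alpha$. For a fixed $x\in\Sigma$, we evaluate the identity
\[
\widehat w-w(x)=\sum_\alpha(w(x_\alpha)-w(x))\,\xi_\alpha
\]
and its derivatives at $x$. This shows that
\[
|\widehat w-w|\le\rho,\qquad|d\widehat w|\le C,\qquad|\Hess\widehat w|\le C(\rho^{-1}+a).
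\]
Also $|\widehat w|\le1$. Applying \eqref{small} to $w-\widehat w$ and \eqref{large} to $\widehat w$, and then H\"older's inequality, we get
\[
|T(w)|\le C\int_\Sigma\big(\rho a+(\rho a)^3+(\rho a)^4\big)\,d\nu\le C\mu(\Sigma)^{1/4}.\qedhere
\]
\end{proof}

\begin{lemma}[length-area estimate]\label{lengtharea}
There exists $K=K(V)$ with the following property. If $\eta\in C_c^\infty(B_1^2)$, $x\in\good\cap\supp\eta$, $t>0$ and $y\in U_t(x)$, then
\[
|\eta(x)-\eta(y)|^2\le C_\eta\,\Leb(U_{Kt}(x)\cap B_1^2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lengtharea}]
After multiplying $\eta$ by a positive constant, we can assume that $|\nabla\eta|\le1$ and that $2\max|\eta|$ is less than the Euclidean distance from $\supp\eta$ to $\de B_1^2$. Let $r:=|\eta(x)-\eta(y)|$, which we may suppose positive. The disk $B_r^2(x)$ lies in $B_1^2$ and does not contain $y$. Choose a path $\gamma$ from $x$ to $y$ with $\diam\Phi(\gamma)<t$. It meets each circle $\de B_s^2(x)$ with $0<s<r$.

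Fix an integer $n\ge4\pi e^2V$ and consider the Lipschitz function
\[
f:=\min\Big\{n,\ \log^+\frac{|\Phi-\Phi(x)|}{t}\Big\},
\]
which vanishes on $\gamma$. We split $\{0<f<n\}$ according to the integer part of $f$. By \eqref{conformal} and \eqref{upper},
\[
\int_{B_1^2}|\nabla f|^2\,d\Leb\le\int_\Sigma|df|^2\,d\nu\le\sum_{j=1}^n\frac{V(e^jt)^2}{(e^{j-1}t)^2}=e^2Vn.
\]
Let $I$ be the set of $s\in(0,r)$ such that $f$ takes the value $n$ on $\de B_s^2(x)$. Since $f$ also takes the value $0$ there, for a.e.\ $s\in I$ we have
\[
n^2\le\Big(\int_{\de B_s^2(x)}|\nabla f|\Big)^2\le2\pi r\int_{\de B_s^2(x)}|\nabla f|^2.
\]
Integration over $I$ gives $\mathcal L^1(I)\le2\pi e^2Vr/n\le r/2$.

If $s\in(0,r)\setminus I$, then $\Phi$ maps the path connected set $\gamma\cup\de B_s^2(x)$ into $B^q_{e^nt}(\Phi(x))$. Thus $\de B_s^2(x)\subseteq U_{Kt}(x)$, with $K:=3e^n$. We conclude that
\[
\Leb(U_{Kt}(x)\cap B_1^2)\ge\int_{(0,r)\setminus I}2\pi s\,ds\ge\frac{\pi r^2}4.\qedhere
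\]
\end{proof}

\begin{lemma}[Lipschitz truncation]\label{trunc}
Let $\eta\in C_c^\infty(B_1^2)$ and $L\ge1$. There exist a Borel set $F\subseteq\good$ and a function $\widetilde\eta:\Sigma\to\R$ such that
\begin{itemize}
\item $\nu(\good\setminus F)\le CL^{-2}$ and $\widetilde\eta=\eta$ on $F$,
\item $\widetilde\eta$ is $C_\eta L$-Lipschitz for $\dd$ and $|\widetilde\eta|\le\max|\eta|$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{trunc}]
Consider all the balls $U_t(x)$ with $x\in\good$ and $\Leb(U_t(x)\cap B_1^2)>L^2t^2$. Their radii are at most $\sqrt\pi$. By the $5r$ covering lemma, valid in any metric space \cite[Theorem~1.2]{heinonen}, there are disjoint balls $U_{t_i}(x_i)$ in this family such that the balls $U_{5t_i}(x_i)$ cover its union. Being open and disjoint, they are at most countably many. Set $F:=\good\setminus\bigcup_iU_{5t_i}(x_i)$. By \eqref{upperU},
\[
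\nu(\good\setminus F)\le25V\sum_it_i^2\le\frac{25V}{L^2}\sum_i\Leb(U_{t_i}(x_i)\cap B_1^2)\le\frac{25\pi V}{L^2}.
\]

Let $x,y\in F$ with $\eta(x)\ne\eta(y)$. One of them, say $x$, lies in $\supp\eta$. No ball of the family is centered at $x$, so Lemma \ref{lengtharea} gives $|\eta(x)-\eta(y)|^2\le C_\eta L^2(Kt)^2$ for all $t>\dd(x,y)$. Hence $\eta|_F$ is $C_\eta L$-Lipschitz for $\dd$. By McShane's theorem \cite[Theorem~6.2]{heinonen}, it extends to $\Sigma$ with the same Lipschitz constant. Cutting off the extension at the levels $\pm\max|\eta|$, we obtain $\widetilde\eta$.
\end{proof}

\section{Strong convergence and multiplicity one}\label{multonesec}

\begin{thm}[asymptotic harmonicity]\label{almost}
For all $\eta\in C_c^\infty(B_1^2)$ and $X\in C^\infty(\R^q,\R^q)$ we have
\[
\lim_{k\to\infty}T_k(\eta X(\Phi_k))=0.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{almost}]
Fix $L\ge1$ and, for each large $k$, let $F$ and $\widetilde\eta$ be given by Lemma \ref{trunc}. As $\Phi$ is $1$-Lipschitz for $\dd$, Lemma \ref{smoothing} applies to $\widetilde\eta X(\Phi)$ and gives
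\[
|T(\widetilde\eta X(\Phi))|\le C_{\eta,X}L\mu(\Sigma)^{1/4}\to0.
\]
The Lipschitz map $w:=(\eta-\widetilde\eta)X(\Phi)$ vanishes on $F$, so $dw=0$ a.e.\ on $F$. From the first expression in \eqref{defT}, Cauchy--Schwarz and \eqref{conformal}, we get
\[
|T(w)|\le C_{\eta,X}\int_{\Sigma\setminus F}(|d\eta|+L)\,d\nu
\le C_{\eta,X}\Big(\|\nabla\eta\|_{L^2(B_1^2)}\,\nu(\Sigma\setminus F)^{1/2}+L\,\nu(\Sigma\setminus F)\Big).
\]
Here $\nu(\Sigma\setminus F)\le CL^{-2}+\nu(\Sigma\setminus\good)$, and the last term tends to $0$. It follows that
\[
\limsup_{k\to\infty}|T_k(\eta X(\Phi_k))|\le C_{\eta,X}L^{-1},
\]
and we let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Along a subsequence, $\Phi_k$ converges to a map $\Phi_\infty:B_1^2\to\M$ weakly in $W^{1,2}$, strongly in $L^2$ and a.e., while $\nu_k\weakstarto\nu_\infty$ on $B_1^2$. Then
\[
\tfrac12|\nabla(\Phi_k-\Phi_\infty)|^2\,\Leb\weakstarto\lambda:=\nu_\infty-\tfrac12|\nabla\Phi_\infty|^2\,\Leb,
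\]
so that $0\le\lambda\le\nu_\infty$. We claim that, whenever $\overline B{}^2_{2r}(z)\subset B_1^2$,
\begin{equation}\label{defect}
\lambda\le C\,\nu_\infty\big(\overline B{}^2_{2r}(z)\big)^{1/2}\,\nu_\infty\quad\text{as measures on }B_r^2(z).
\end{equation}

Let $p_k$ and $R_k$ be given by Lemma \ref{osc}. To prove the claim we may pass to a further subsequence, with $p_k\to p$ and $R_k\to R\le C\nu_\infty(\overline B{}^2_{2r}(z))^{1/2}$. By that lemma, $|\Phi_\infty-p|\le R$ a.e.\ on $B_r^2(z)$. Take $0\le\eta\in C_c^\infty(B_r^2(z))$ and a smooth map $v:\R^2\to\R^q$ with $|v-p|\le R$, and set
\[
w_k:=\eta(\Phi_k-v).
\]
This is a finite sum of maps of the form considered in Theorem \ref{almost}, so
\[
T_k(w_k)=\int\nabla\Phi_k\cdot\nabla w_k\,d\Leb+\int h_k\cdot w_k\,d\nu_k\to0.
\]
In the first integral, every term other than $\eta|\nabla\Phi_k|^2$ pairs $\nabla\Phi_k$ with a sequence converging strongly in $L^2$. Hence this integral converges to
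\[
2\int\eta\,d\lambda+\int\nabla\Phi_\infty\cdot\nabla\big(\eta(\Phi_\infty-v)\big)\,d\Leb.
\]
As for the second one, $|w_k|\le(R_k+|p_k-p|+R)\eta$ on $\good_k$, while $w_k$ is uniformly bounded and $\nu_k(\Sigma\setminus\good_k)\to0$. Since $|h_k|\le C$, we arrive at
\[
2\int\eta\,d\lambda+\int\nabla\Phi_\infty\cdot\nabla\big(\eta(\Phi_\infty-v)\big)\,d\Leb\le CR\int\eta\,d\nu_\infty.
\]
Now let $v$ run through mollifications of the map equal to $\Phi_\infty$ on $B_r^2(z)$ and to $p$ elsewhere. They satisfy $|v-p|\le R$ and converge to $\Phi_\infty$ in $W^{1,2}$ near $\supp\eta$. The second term disappears in the limit, and \eqref{defect} follows.

Write $\lambda=\beta\nu_\infty$, with $0\le\beta\le1$. Using \eqref{defect} on all disks with rational center and radius, we find
\[
\beta(x)\le C\nu_\infty(\{x\})^{1/2}\quad\text{for }\nu_\infty\text{-a.e. }x.
\]
So $\lambda$ is concentrated on the set $S$ of atoms of $\nu_\infty$. At an atom $\beta=1$, by the definition of $\lambda$, so each atom has mass at least $C^{-2}$. Thus $S$ is finite and $\Phi_k\to\Phi_\infty$ strongly in $W^{1,2}_{loc}(B_1^2\setminus S)$.

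The conformality relations pass to the strong limit, so $\Phi_\infty$ is weakly conformal. The same goes for the term $h_k\nu_k=\sum_i\II_{\Phi_k}(\de_i\Phi_k,\de_i\Phi_k)\,\Leb$. Theorem \ref{almost}, with $X$ constant, therefore gives the harmonic map equation
\[
\Delta\Phi_\infty=\sum_{i=1}^2\II_{\Phi_\infty}(\de_i\Phi_\infty,\de_i\Phi_\infty)
\]
weakly on $B_1^2\setminus S$. It holds across $S$ as well, since points have zero capacity and the right-hand side is integrable. Finally, weakly harmonic $W^{1,2}$ maps from a surface to a closed manifold are smooth, by H\'elein's theorem \cite[Theorem~4.1.1]{helein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any $\varphi$ and $\psi_k$ as in \eqref{defN}, on any component of $\Sigma_\infty$. By Theorem \ref{strong}, $\Phi_\infty$ is weakly conformal and harmonic, and a subsequence converges to it strongly away from a finite set. Comparing with \eqref{defN}, we get
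\[
(N_\infty\circ\varphi)\,|\de_1\Phi_\infty\wedge\de_2\Phi_\infty|=\tfrac12|\nabla\Phi_\infty|^2=|\de_1\Phi_\infty\wedge\de_2\Phi_\infty|\quad\text{a.e.}
\]
Hence $N_\infty\circ\varphi=1$ a.e.\ on $\{\nabla\Phi_\infty\ne0\}$.

It remains to see that this set has full measure. A weakly conformal harmonic map on a disk is either constant or a branched immersion, and in the second case its differential has isolated zeros \cite{gor}. If $\Theta_\infty$ were constant on one set $\varphi(B_1^2)$, it would thus be constant on every such set overlapping it. By connectedness it would be constant on a whole component of $\Sigma_\infty$, and these components were discarded. So $N_\infty\circ\varphi=1$ a.e.\ on $B_1^2$. Quasiconformal maps preserve null sets, and we conclude that $N_\infty=1$ a.e.\ on $\Sigma_\infty$.
\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{thm}{0}
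\setcounter{equation}{0}

\begin{lemma}[first variation of the penalization]\label{firstvar}
If a smooth immersion $\Phi:\Sigma\to\M$ is critical for \eqref{functional}, then \eqref{large} holds for all smooth $w:\Sigma\to\R^q$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{firstvar}]
Let $P$ be the nearest point projection onto $\M$ and let $\Phi_s:=P(\Phi+sw)$ for $|s|$ small. A dot will denote the derivative at $s=0$. The velocity $v:=\dot\Phi=DP(\Phi)w$ is the component of $w$ tangent to $\M$. By \eqref{chain},
\begin{equation}\label{vw}
|v|+|dv|\le C(|w|+|dw|),\qquad|\Hess v|\le C(|\Hess w|+|dw|+a|w|).
\end{equation}
Since $H$ is tangent to $\M$, the derivative of the area is $-\int H\cdot v\,d\nu=T(w)$. Criticality and $\sigma^2=\rho^4$ give
\begin{equation}\label{crit}
T(w)=-\rho^4\frac{d}{ds}\Big|_{s=0}\int_\Sigma(1+|A_s|_{g_s}^2)^2\,d\vol_{g_s},
\end{equation}
where $g_s$ and $A_s$ are the first and second fundamental forms of $\Phi_s$.

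Fix a point of $\Sigma$ and $g_\Phi$-normal coordinates centered there. We have
\[
(g_s)_{ij}=\de_i\Phi_s\cdot\de_j\Phi_s,\qquad(A_s)_{ij}=Q(\Phi_s,\de_1\Phi_s,\de_2\Phi_s)\,\de^2_{ij}\Phi_s.
\]
Here $Q(p,e_1,e_2)$ is the orthogonal projection of $\R^q$ onto $T_p\M\cap\{e_1,e_2\}^\perp$, a smooth function of $p\in\M$ and of the linearly independent vectors $e_1,e_2\in T_p\M$. At the chosen point and for $s=0$, the argument of $Q$ lies in the compact set of orthonormal pairs, and $|\de^2_{ij}\Phi|\le Ca$. Therefore
\[
|\dot g_{ij}|\le C|dv|,\qquad|\dot A_{ij}|\le C\big(|\Hess v|+a|dv|+a|v|\big).
\]
As $|A_s|_{g_s}^2=g_s^{ij}g_s^{lm}(A_s)_{il}\cdot(A_s)_{jm}$, the derivative of $(1+|A_s|_{g_s}^2)^2\sqrt{\det g_s}$ at this point is bounded by
\[
C\big(a^3|\Hess v|+a^4|dv|+a^4|v|\big).
\]
Inserting this bound and \eqref{vw} into \eqref{crit}, and recalling that $a\ge1$, we obtain \eqref{large}.
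\end{proof}

\end{document}
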